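\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Uniruled Noether--Lefschetz divisors]{Uniruled Noether--Lefschetz divisors in the period space of Gushel--Mukai fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Noether--Lefschetz divisors $\cD_d$ in the period space of Gushel--Mukai fourfolds and double EPW sextics. For every discriminant other than $108$ and $112$ we decide whether $\cD_d$ is uniruled. This happens exactly when $d\leq 82$ or $d\in\{90,92\}$, and otherwise the Kodaira dimension is non-negative. The main tool is a lower bound for the weight of orthogonal modular forms vanishing on all $(-2)$-mirrors, obtained from pencils of K3 surfaces on Fano threefolds of genus $12$.
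\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of K3 type come in infinite series indexed by a discriminant, and a basic problem about each series is to locate the passage from negative to non-negative Kodaira dimension. Modular forms are effective when the discriminant is large, and explicit constructions when it is very small. A wide range usually remains between the two. We consider the series attached to Gushel--Mukai fourfolds and address two questions:
\begin{enumerate}
\item Which Noether--Lefschetz divisors in their period space are uniruled?
\item How small can the weight of a modular form be, if it vanishes along the mirrors of all roots?
\end{enumerate}

\subsection{Kodaira dimension of the divisors $\cD_d$}
Let
\[
\Lambda=U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus A_1(-1)^{\oplus2}.
\]
The quotient $\cF_\Lambda$ of the period domain of $\Lambda$ by the stable orthogonal group is the period space of Gushel--Mukai fourfolds, and also of hyperk\"ahler fourfolds of K3$^{[2]}$ type and degree $2$. Debarre, Iliev and Manivel \cite{DIM15} showed that its Noether--Lefschetz divisors are indexed by the positive integers $d\equiv0,2,4\bmod 8$. There is one irreducible divisor $\cD_d$ when $4\mid d$. When $d\equiv2\bmod8$ there are two isomorphic ones, and $\cD_d$ will denote either of them.

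Petok \cite{Pet19} proved that $\cD_d$ is of general type for $d>224$, and that it has non-negative Kodaira dimension for many smaller $d$. The values $114$, $124$, $128$, $130$ and $176$ are among those he left open. Much less is known in the other direction. Explicit families of fourfolds are available for a few small discriminants, see \cite{DIM15,HS20}. The volume criterion of \cite{Pet15,BBFW24,Bar25} applies for $d\leq28$. The divisor $\cD_{34}$ is dominated by the moduli space of K3 surfaces of genus $18$, see \cite{BP20}, which is unirational \cite{Muk92}. We know of no larger $d$ for which $\cD_d$ had been shown to be uniruled.

\begin{theorem}\label{thm:main}
Let $d\equiv0,2,4\bmod8$ be a positive integer different from $108$ and $112$. Then $\cD_d$ is uniruled if and only if
\[
d\leq82\quad\hbox{or}\quad d\in\{90,92\}.
\]
For the remaining values, $\cD_d$ has non-negative Kodaira dimension.
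\end{theorem}

In particular, $\cD_{84}$ is the first member of the series that is not uniruled. Our arguments do not decide the cases $d=108$ and $d=112$.

\subsection{Modular forms vanishing on the mirrors}
For an even lattice $T$ of signature $(2,n)$, let $s(T)$ be the infimum of the ratios $k/j$ such that some modular form of weight $k$ vanishes to order at least $j$ along all mirrors and at infinity, see Definition \ref{def:slope}. The modular variety of $T$ is uniruled if $s(T)>n$. We bound $s$ for certain lattices $T_L$, where $T_L$ is the orthogonal complement of a hyperbolic lattice $L$ in the K3 lattice.

\begin{theorem}\label{thm:pencil}
Let $L$ be an even lattice with basis $C_1,\ldots,C_\rho$, where $\rho\in\{2,3\}$, and assume that $|\det L|$ is not a power of $2$. Put $H=\sum C_i$, $C_i^2=2p_i-2$ and $b=\sum p_i$. Suppose that $H^2=22$, $H\cdot C_i>0$, $p_i\geq0$, $b\leq10$, and
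\begin{equation}\label{eq:psi}
\psi(x):=(H\cdot x)^2-24x^2>48\quad\hbox{for all non-zero }x\in\Z C_1+\cdots+\Z C_{\rho-1}.
\end{equation}
Then $L$ is hyperbolic and $s(T_L)\geq22-\rho+b$.
\end{theorem}

\subsection{Comments on the proofs}
A general K3 surface with Picard lattice $L$ as in Theorem \ref{thm:pencil} is a hyperplane section of a Fano threefold of genus $12$. Pencils of hyperplane sections whose base curve splits as $\sum C_i$ give rational curves of Hodge degree at most one covering the moduli space, and the bound on $s(T_L)$ follows. Pencils with reducible base curves appear, for a different purpose, in \cite{CHNP13}.

Theorem \ref{thm:pencil} forces pluricanonical forms on $\cD_d$ to vanish along certain special cycles of codimension one and two. We restrict such a form to a Heegner divisor containing these cycles and find that it has more zeros than its weight allows. Zeros are counted with Kudla's volume formula \cite{Kud03}. Pulling back to a Heegner divisor and measuring degrees there by Eisenstein coefficients is a technique used in \cite{BFZ25} to find extremal divisors, and in \cite[Section 4]{BHK26} to bound the slope of the moduli space of cubic fourfolds. Uniruledness was deduced from the mirror divisor in \cite{GH14}.

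The non-negativity statement uses quasi-pullbacks of the Borcherds form, as in \cite{BKPSB98,GHS07,Pet19}. Only the choice of lattice embeddings is new there.

\section{Preliminaries}

\subsection{Lattices}
Let $T$ be an even lattice of signature $(2,n)$ with discriminant form $A_T=T^\vee/T$. We write $\Omega_T$ for its period domain, $\Gamma_T=\widetilde{\rm O}^+(T)$ for the stable orthogonal group, $\cF_T=\Omega_T/\Gamma_T$, and $\lambda$ for the Hodge class. A \emph{mirror} is a hyperplane $r^\perp\subset\Omega_T$ with $r\in T$ and $r^2=-2$.

All such lattices below have $n\geq16$, and $A_T$ has at most five generators. By \cite[Sections 1.13 and 1.14]{Nik80}, $T$ splits off $U^{\oplus2}$ and is determined by $n$ and $A_T$, and the map ${\rm O}^+(T)\to{\rm O}(A_T)$ is onto. By Eichler's criterion \cite[Proposition 3.3]{GHS09}, the $\Gamma_T$-orbit of a primitive vector $w\in T^\vee$ is determined by $w^2$ and the class $\bar w\in A_T$.

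Let $w\in T^\vee$ be primitive with $w^2\neq0$, and put $T_w=w^\perp\cap T$. Orthogonal projection identifies $T_w^\vee$ with $T^\vee/\Z w$. The map $x\mapsto(\bar x,(x,w))$ therefore gives
\begin{equation}\label{eq:disc}
A_{T_w}\cong\{(a,t)\in A_T\times\Q\mid t\equiv(a,\bar w)\bmod\Z\}\big/\Z(\bar w,w^2),
\end{equation}
with quadratic form $a^2-t^2/w^2\bmod 2$. This holds in any signature. In particular $|A_{T_w}|=|w^2|\,|A_T|$. The element $(0,1)$ has norm $-1/w^2$, and the quotient of $A_{T_w}$ by it is a quotient of $A_T$.

\subsection{Modular forms and the canonical class}
A primitive isotropic vector $e\in T$ gives a tube domain realization of $\Omega_T$, on which $\Gamma_T$ contains exactly the translations by $e^\perp/\Z e$. A modular form \emph{vanishes to order at least $j$ at infinity} if, for every $e$, each exponent $\ell$ in its Fourier expansion satisfies $(\ell,y)\geq j$ for all non-zero $y\in e^\perp/\Z e$ in the closed positive cone.

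\begin{definition}\label{def:slope}
A non-zero modular form for $\Gamma_T$ is \emph{$j$-admissible} if it vanishes to order at least $j>0$ along every mirror and at infinity. We let $s(T)$ be the infimum of $k/j$ over all $j$ and all $j$-admissible forms, where $k$ is the weight.
\end{definition}

\begin{lemma}\label{lem:uniruled}
If $s(T)>n$, then $\cF_T$ is uniruled.
\end{lemma}

\begin{proof}
Let $Y$ be a resolution of the Baily--Borel compactification. If $Y$ is not uniruled, then $K_Y$ is pseudoeffective \cite{BDPP13}, so $K_Y+\varepsilon\lambda$ is big for every rational $\varepsilon>0$. For $j$ sufficiently divisible, a section of $j(K_Y+\varepsilon\lambda)$ can be written $F(dz)^{\otimes j}$, with $F$ modular of weight $(n+\varepsilon)j$. The section is regular along the branch divisor, and along the boundary divisors of every toroidal compactification. Thus $F$ is $j$-admissible, and $s(T)\leq n$.
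\end{proof}

Suppose that $F$ has weight $k$ and order exactly $m$ along $w^\perp$, where $w^2<0$. Its \emph{quasi-pullback} is the restriction of $F/(w,z)^m$ to $\Omega_{T_w}$. This is a non-zero modular form of weight $k+m$ for $\Gamma_{T_w}$. Its order along a hyperplane of $\Omega_{T_w}$ is at least the sum of the orders of $F$ along the other hyperplanes of $\Omega_T$ that contain it. Its Fourier exponents are projections of those of $F$. Hence it is $j$-admissible if $F$ is, and then
\begin{equation}\label{eq:forced}
\ord_{w^\perp}F\geq j\,s(T_w)-k.
\end{equation}

We also use the following result of \cite[Theorem 2.1]{GHS07}, as completed in \cite{Ma18,Ma21}. Assume that $n\geq9$ and that no unipotent isometry acts as $-1$ on $A_T$. Then $\cF_T$ has a $\Q$-factorial projective toroidal compactification $\overline\cF_T$ with canonical singularities, and
\begin{equation}\label{eq:K}
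K_{\overline\cF_T}=n\lambda-\tfrac12B-\delta,
\end{equation}
where $B$ is the branch divisor of $\Omega_T\to\cF_T$ and $\delta$ is the boundary. The hypothesis on isometries is needed only for the translations $g$ at the cusps. These satisfy $(g-1)^3=0$, so it is enough that $8A_T\neq0$.

\subsection{Volumes of Heegner divisors}
For a primitive $w\in T^\vee$ of negative norm, let $P_w$ be the $\Gamma_T$-orbit of the hyperplane $w^\perp$. We write $\deg P_w$ for its volume with respect to $\lambda$, normalized so that the divisor of a form of weight $k$ has degree $k$. Every non-zero form $F$ of weight $k$ then satisfies
\begin{equation}\label{eq:weight}
k\geq\sum_{P_w}\ord_{w^\perp}(F)\cdot\deg P_w.
\end{equation}

\begin{lemma}\label{lem:volume}
Assume that $16\leq n\leq19$ and that $A_T$ has at most four generators. Put $c_{16}=c_{17}=310$, $c_{18}=262$ and $c_{19}=210$. If $2\bar w\neq0$, then
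\[
\deg P_w\geq\frac{c_n}{\sqrt{|A_T|}}\left(\frac{|A_{T_w}|}{2|A_T|}\right)^{n/2}.
\]
If $2\bar w=0$, half of this bound holds. In particular, the mirrors have total degree at least $c_n/(2\sqrt{|A_T|})$.
\end{lemma}

\begin{proof}
Put $m=-w^2/2$. By \cite[Theorem I]{Kud03}, the degree of $\sum x^\perp$, taken over all $x\in w+T$ with $x^2=w^2$, is minus a Fourier coefficient of the Eisenstein series of weight $1+n/2$. By \cite{BK01} it equals
\[
\frac{(2\pi)^{1+n/2}}{\Gamma(1+n/2)}\cdot\frac{m^{n/2}}{\sqrt{|A_T|}}\prod_p\delta_p,
\]
where the $\delta_p$ are the local densities. The first factor exceeds $378$, $320$, $264.2$, $212.1$ for $n=16,17,18,19$ respectively.

The lattice $T\otimes\Z_p$ has an even unimodular summand of rank at least $n-2$. Expanding $\delta_p$ in Gauss sums gives $|\delta_p-1|\leq\sum_{i\geq1}(p^i-p^{i-1})p^{-i(n-2)/2}$. So $\prod\delta_p$ differs from $1$ by less than $0.009$, and by less than $0.0043$ when $n\geq18$.

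If $x=ax'$ with $x'\in T^\vee$ and $a\geq 2$, there are at most $a^4$ possible classes for $x'$. The imprimitive vectors thus contribute at most $1.01\sum_{a\geq2}a^{4-n}<0.0003$ times the main term. The primitive vectors form one orbit. They give each hyperplane of $P_w$ once if $2\bar w\neq0$, and twice otherwise.
\end{proof}

\begin{lemma}\label{lem:branch}
Assume that $17\leq n\leq19$ and that $A_T$ has at most three generators. A form of weight $k\leq30j$ that vanishes to order at least $j$ along the mirrors does so along the whole ramification divisor of $\Omega_T\to\cF_T$.
\end{lemma}

\begin{proof}
A component of the ramification divisor is a hyperplane $w^\perp$ whose reflection $\sigma$ satisfies $\sigma\in\Gamma_T$ or $-\sigma\in\Gamma_T$. In the first case it is a mirror. In the second case $x+\sigma x\in T$ for all $x\in T^\vee$. Then $2A_{T_w}=0$, so $|A_{T_w}|\leq16$. By \eqref{eq:weight} and Lemma \ref{lem:volume}, the quasi-pullback to $w^\perp$ has weight at least $262j/8>k+j$.
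\end{proof}

\subsection{Labellings}
For $u,u'\in\Lambda^\vee$ put $[u,u']=-2(u,u')\in\Z$, and identify $A_\Lambda$ with $(\Z/2)^2$ in the standard way. Then
\begin{equation}\label{eq:parity}
[u,u']\equiv\bar u\cdot\bar u'\bmod2,\qquad[u,u]\equiv{\rm wt}(\bar u)\bmod4,
\end{equation}
where ${\rm wt}$ counts non-zero coordinates. A \emph{labelling} is a sequence $u_1,\ldots,u_r$, with $r\leq3$, that is part of a basis of $\Lambda^\vee$ and has positive definite matrix $G=([u_i,u_j])$. Its \emph{discriminant} is that of its orthogonal complement in $\Lambda$, namely $2^{2-r}\det G$.

The divisor $\cD_d$ is the image of $u_1^\perp$, where $[u_1,u_1]=d/2$. We put $T_d=u_1^\perp\cap\Lambda$. The stabilizer of this hyperplane in $\Gamma_\Lambda$ is $\pm\Gamma_{T_d}$, so $\cD_d$ is birational to $\cF_{T_d}$.

\begin{lemma}\label{lem:labelling}
Fix a positive definite integral matrix $G$ of size $r\leq3$, and classes $\bar u_1,\ldots,\bar u_r$ compatible with \eqref{eq:parity}. Any labelling that realizes the first $r-1$ of these data extends to one that realizes all of them. The extended labelling is unique up to $\Gamma_\Lambda$.
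\end{lemma}

\begin{proof}
Let $T$ be the complement of $u_1,\ldots,u_{r-1}$. Pairing with these vectors maps $\Lambda$ onto $\Z^{r-1}$. So some $u\in\Lambda^\vee$ has the required class and the required products with them, and $u$ is unique modulo $T$. Choose a summand $U=\Z e+\Z f$ of $T$ and replace the $U$-component of $u$ by $e+af$. The projection of $u$ to $T^\vee$ is now primitive, and a suitable $a$ gives the required value of $[u,u]$. Uniqueness follows by induction from Eichler's criterion.
\end{proof}

\section{Pencils on Fano threefolds of genus twelve}

By a $V_{22}$ we mean a smooth prime Fano threefold of genus $12$ in its anticanonical embedding. Let $L$ be as in Theorem \ref{thm:pencil}.

\begin{lemma}\label{lem:V22}
The lattice $L$ is hyperbolic. Over a non-empty open subset of $\Omega_{T_L}$, the corresponding K3 surfaces $(S,H)$ are hyperplane sections of threefolds $V_{22}$.
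\end{lemma}

\begin{proof}
Let $M=L\oplus\Z R$ as a group, with $R^2=-2$, $R\cdot H=2$ and $R\cdot C_i=0$ for $i<\rho$. The sublattice $M_0=\Z H+\Z R$ is hyperbolic and anisotropic, with orthogonal basis $H+R$, $R$ of squares $24$, $-2$. For $x$ as in \eqref{eq:psi}, the component of $x$ orthogonal to $M_0$ has square $-\psi(x)/24<-2$. So $M$ and $L$ are hyperbolic, and
\begin{equation}\label{eq:proj}
x_0^2>x^2+2\quad\hbox{for all }x\in M\setminus M_0,
\end{equation}
where $x_0$ is the projection of $x$ to $M_0\otimes\Q$.

Let $S$ be a K3 surface with Picard lattice $M$ on which $H$ is nef. By \eqref{eq:proj}, no root outside $M_0$ is orthogonal to a positive vector of $M_0$. The ample cone of $S$ therefore meets $M_0\otimes\mathbb R$ in a Weyl chamber of $M_0$. Its walls are given by the roots $R$ and $\Sigma=2H-5R$. Each wall is orthogonal to a single pair of roots of $M$, so $R$ and $\Sigma$ are smooth rational curves. The classes $H$, $H-R$ and $h=H-2R$ are ample, and $h^2=h\cdot\Sigma=6$.

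If $E\neq0$ is isotropic, then \eqref{eq:proj} and the Hodge index theorem give $(h\cdot E)^2>12$. By \cite{SD74}, $h$ embeds $S$ in $\PP^4$ as the intersection of a quadric $Q$ and a cubic. The quadric is smooth, since a plane in $Q$ would cut out a class with $E^2=0$ and $h\cdot E=3$. The sextic $\Sigma$ is quadratically normal, because $H^1(S,2h-\Sigma)=H^1(S,R)=0$.

By \cite[Theorem 2.6]{KP18}, the blow-up of a smooth quadric threefold along a smooth quadratically normal rational sextic is related by a flop to the blow-up of a threefold $V=V_{22}$ along a conic. The hyperplane class of $V$ is five times that of $Q$ minus twice the exceptional divisor over $\Sigma$. The strict transform of $S$ in ${\rm Bl}_\Sigma Q$ is an anticanonical divisor, with ample normal bundle $3h-\Sigma=H-R$. It is therefore disjoint from the flopping curves. It maps to a hyperplane section of $V$, and the hyperplane class pulls back to $5h-2\Sigma=H$. This map is finite and birational, and both surfaces have trivial dualizing sheaf, so it is an isomorphism.

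Finally, the forgetful map from pairs $(V,S)$ to polarized K3 surfaces is smooth \cite{Bea04}. So every small deformation of $(S,H)$ is again a hyperplane section of a $V_{22}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencil}]
Put $T=T_L$ and $n=20-\rho$, and let $Y$ be a resolution of $\overline\cF_T$. Take a very general point of the open set in Lemma \ref{lem:V22}, with image $y\in Y$ and corresponding surface $S\subset V$. The threefolds $V_{22}$ with infinite automorphism group depend on at most one parameter \cite[Theorem 1.1.2]{KPS18}, so their hyperplane sections depend on at most $14<n$ parameters. Thus $H^0(V,\mathcal T_V)=0$. Since $\mathcal T_V(-S)\cong\Omega^2_V$ and $b_3(V)=0$, we get $H^0(S,\mathcal T_V|_S)=0$. The Kodaira--Spencer map
\begin{equation}\label{eq:KS}
H^0(S,H)\longrightarrow H^1(S,\mathcal T_S)
\end{equation}
is therefore injective.

By Riemann--Roch, $\dim|C_i|\geq p_i$. The addition map $\prod|C_i|\to|H|$ is finite, so its image has dimension at least $b$. For a curve $C$ in this image, consider the pencil of hyperplane sections of $V$ containing $C$. Every smooth member contains the chosen divisors of class $C_i$, so the monodromy is trivial on $L$. The period map extends to a morphism $f_C\colon\PP^1\to Y$ with $f_C(0)=y$. By \eqref{eq:KS} and local Torelli, different curves $C$ give different tangent directions at $y$.

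Taking reparametrizations into account, some $f=f_C$ lies on a component of ${\rm Hom}(\PP^1,Y;0\mapsto y)$ of dimension at least $b+2$. Since $y$ is very general, $f$ is free \cite[II.3.11]{Kol96}, and this dimension equals $-K_Y\cdot f$. As $\overline\cF_T$ has canonical singularities,
\begin{equation}\label{eq:Kf}
-K_{\overline\cF_T}\cdot f\geq-K_Y\cdot f\geq b+2.
\end{equation}

We claim that $0<\lambda\cdot f\leq1$. Positivity holds because the period map is not constant. Poincar\'e residues identify the Hodge bundle with $\mathcal O_{\PP^1}(1)$ over the smooth members. All members are reduced, since ${\rm Pic}(V)=\Z K_V$. So the Hodge norm of a local generator of $\mathcal O_{\PP^1}(1)$ is bounded below near each singular member. The norm of a local generator of $f^*\lambda$ grows at most logarithmically. The map $f^*\lambda\to\mathcal O_{\PP^1}(1)$ of $\Q$-line bundles thus has no poles, which proves the claim.

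Now let $F$ be $j$-admissible of weight $k$. We may assume $k\leq30j$. By Lemma \ref{lem:branch} and \eqref{eq:K}, the class $(k-nj)\lambda+jK_{\overline\cF_T}$ is effective. It has non-negative degree on the free curve $f$, so \eqref{eq:Kf} gives $(k-nj)\,\lambda\cdot f\geq(b+2)j$. Hence $k\geq(n+2+b)j$.
\end{proof}

Table \ref{tab:L} lists the lattices to which we apply Theorem \ref{thm:pencil}. Each is determined by the numbers $H\cdot C_i$ and $p_i$, and we denote it by $L_\Delta$, where $\Delta=|\det L|$. The column $\psi$ gives $\psi(C_1)$ if $\rho=2$, and $\psi(C_1),\psi(C_2),\psi(C_1+C_2)$ if $\rho=3$. These triples satisfy the triangle inequalities, so the minimum of $\psi$ is one of the three values, and \eqref{eq:psi} holds.

The number $\kappa$ is the absolute determinant of a primitive sublattice of corank one that contains a positive vector. This sublattice is $\Z(H+5C_1)$ for $L_{165}$, it is $\Z H$ for $L_{125}$, and it is one of the $\Z H+\Z C_i$ in the other cases.

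\begin{table}[ht]
\begin{tabular}{c|c|c|c|c|c}
$\Delta$&$H\cdot C_i$&$p_i$&$b$&$\psi$&$\kappa$\\\hline
165&11, 11&0, 0&0&169&82\\
125&9, 13&0, 2&2&129&22\\\hline
248&5, 7, 10&0, 0, 1&1&73, 97, 96&69\\
242&6, 7, 9&0, 0, 1&1&84, 97, 73&81\\
224&7, 7, 8&0, 0, 1&1&97, 97, 52&93\\
218&4, 9, 9&0, 0, 1&1&64, 129, 73&81\\
200&5, 5, 12&0, 0, 2&2&73, 73, 100&69\\
198&1, 10, 11&0, 1, 1&2&49, 100, 121&100\\
192&5, 6, 11&0, 0, 2&2&73, 84, 73&77\\
170&5, 8, 9&0, 1, 1&2&73, 64, 73&81\\
164&3, 5, 14&0, 0, 3&3&57, 73, 112&53\\
162&3, 6, 13&0, 0, 3&3&57, 84, 81&53\\
152&1, 6, 15&0, 0, 4&4&49, 84, 97&45
\end{tabular}
\medskip
\caption{The lattices $L_\Delta$.}\label{tab:L}
\end{table}

\begin{lemma}\label{lem:recognize}
Let $L_\Delta$ be a lattice of rank $\rho$ in Table \ref{tab:L}, and let $u_1,\ldots,u_\rho$ be a labelling of discriminant $\Delta$. Let $\kappa'$ be the discriminant of a labelling obtained by omitting one $u_i$. Suppose that $\kappa\kappa'$ is the square of a unit in $\Z_p$ for every odd prime $p\mid\Delta$, and also for $p=2$ if $4\mid\Delta$. Then the complement of $u_1,\ldots,u_\rho$ is isometric to $T_{L_\Delta}$.
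\end{lemma}

\begin{proof}
The two lattices have the same signature. By \eqref{eq:disc}, at each of the primes in question their discriminant groups are cyclic, with generators of norms $\kappa'/\Delta$ and $\kappa/\Delta$. These forms are isomorphic by hypothesis. If $\Delta\equiv2\bmod4$, the $2$-parts have order two and agree by Milgram's formula.
\end{proof}

\section{Uniruledness}

By Lemma \ref{lem:uniruled}, the first half of Theorem \ref{thm:main} is a consequence of the following statement, whose proof occupies this section.

\begin{proposition}\label{prop:slope}
If $d\leq82$ or $d\in\{90,92\}$, then $s(T_d)>19$.
\end{proposition}

Suppose not. For arbitrarily small $\varepsilon>0$ there is then a $j$-admissible form $F$ for $T_d$ of weight $k\leq(19+\varepsilon)j$. Replacing $F$ by the product of its translates, we may assume that its divisor is invariant under ${\rm O}^+(T_d)$.

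For $d\leq28$, the mirrors have degree at least $105/\sqrt d>19$, which contradicts \eqref{eq:weight}.

For $d=82$, take a labelling with matrix $\left(\begin{smallmatrix}41&9\\9&6\end{smallmatrix}\right)$. Its complement is $T_{L_{165}}$ by Lemma \ref{lem:recognize}. By Theorem \ref{thm:pencil} and \eqref{eq:forced}, $F$ has order at least $(1-\varepsilon)j$ along the corresponding divisor. This divisor has degree at least $210/\sqrt{82}>23$, which again contradicts \eqref{eq:weight}.

\subsection{Restriction to a Heegner divisor}
In the other cases we choose a labelling $u_1,u_2$ with $[u_1,u_1]=d/2$. Let $P$ be its matrix, $D=\det P$ its discriminant, and $T'$ its complement. Let $\mu j$ be the order of $F$ along $\Omega_{T'}$, and let $F'$ be the quasi-pullback. The weight of $F'$ is at most $(19+\varepsilon+\mu)j$.

We describe an extension $u_1,u_2,u_3$ by the last row
\[
(b_1,b_2,c)=\bigl([u_1,u_3],[u_2,u_3],[u_3,u_3]\bigr)
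\]
of its matrix $G$. Its discriminant is $\Delta=\frac12\det G$. All matrices below are compatible with \eqref{eq:parity}, so the extensions exist by Lemma \ref{lem:labelling}. The projection $w$ of $u_3$ to $(T')^\vee$ defines a divisor $P_w$ in $\Omega_{T'}$. In every case used below $2P^{-1}(b_1,b_2)^t\notin\Z^2$, so $2\bar w\neq0$. By Lemma \ref{lem:volume},
\[
\deg P_w\geq\varphi(\Delta):=\frac{262}{\sqrt D}\left(\frac{\Delta}{2D}\right)^9.
\]
We use five lower bounds for $\nu=\ord_{w^\perp}(F')/j$.

\begin{enumerate}
\item[(a)] The row $(0,2,4)$ has $\Delta=2D-d$ and $\nu\geq1+\mu$. Indeed, $u_3$ is a root of $T_d$, and the labelling $u_1,u_2-u_3$ has the same matrix and classes as $u_1,u_2$.
\item[(b)] The row $(0,4,8)$ has $\Delta=4D-4d$ and $\nu\geq\mu$, again because of $u_1,u_2-u_3$.
\item[(c)] If the hyperplanes of $\Omega_{T_d}$ defined by $u_2$ and $u_3$ are equivalent under ${\rm O}^+(T_d)$, then $\nu\geq\mu$.
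\item[(d)] If the complement of $u_1,u_2,u_3$ is $T_{L_\Delta}$, then $\nu\geq b-\mu-\varepsilon$, with $b$ as in Table \ref{tab:L}. This is Theorem \ref{thm:pencil} together with \eqref{eq:forced} for $F'$.
\item[(e)] If the complement of $u_1,u_3$ is $T_{L_{125}}$, then $\nu\geq3-\varepsilon$. This is Theorem \ref{thm:pencil} together with \eqref{eq:forced} for $F$.
\end{enumerate}

Some rows of type (d) give two divisors. The order of $\bar w$ is a multiple of the denominator of $w^2=-\Delta/D$. Suppose that this denominator has two coprime factors greater than $2$. Changing the sign on a suitable primary part of $A_{T'}$ then sends $\bar w$ to a class different from $\pm\bar w$. This automorphism lifts to ${\rm O}^+(T')$, and yields a second divisor to which the same bounds apply. We mark such rows with a star.

The mirrors of $T'$ have degree at least $131/\sqrt D$. Given a list of extensions that define distinct divisors, none of them a mirror, put
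\begin{equation}\label{eq:h}
h(\mu)=\frac{131}{\sqrt D}+\sum\max(\nu_0,0)\,\varphi(\Delta)-19-\mu.
\end{equation}
Here $\nu_0$ is the lower bound for $\nu$ with $\varepsilon=0$, and starred rows are counted twice. Inequality \eqref{eq:weight} for $F'$ gives $h(\mu)\leq C\varepsilon$, where $C$ depends only on the list. So it suffices to find a list with $\inf_{\mu\geq0}h(\mu)>0$.

The function $h$ is affine on $[0,1]$. In all our lists it is increasing for $\mu\geq1$: the rows of types (a), (b), (c) have $\sum\varphi(\Delta)>6$, while those of type (d) with $b\geq2$ have $\sum\varphi(\Delta)<3$. It remains to check that $h(0)>0$ and $h(1)>0$. All decimals below are rounded down.

\subsection{The discriminants $32\leq d\leq76$}
We use the rows (a) and (b) and a single row of type (d), given in Table \ref{tab:small}. There $P$ is recorded as $(P_{11},P_{12},P_{22})$ in a convenient basis of $\Z u_1+\Z u_2$, and the last row refers to the same basis. For each listed $d$, the form $P$ represents $d/2$ primitively, and we take a representing vector as $u_1$. Lemma \ref{lem:recognize} applies with the principal minor $\kappa'$ shown.

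\begin{table}[ht]
\begin{tabular}{l|c|c|c|c|c|c|c}
$d$&$P$&$D$&last row&$\Delta$&$\kappa'$&$h(0)\geq$&$h(1)\geq$\\\hline
32, 34, 72&$(9,4,16)$&128&$(0,4,5)$&248&45&11&0.9\\
36, 40&$(6,2,18)$&104&$(1,-3,5)$&218&104&36&166\\
42, 48, 56&$(5,1,21)$&104&$(2,0,5)$&218&104&34&8\\
44, 50&$(5,1,22)$&109&$(2,-1,5)$&224&109&27&48\\
52&$(9,2,13)$&113&$(0,3,5)$&242&113&41&46\\
58, 60, 76&$(5,2,29)$&141&$(0,4,4)$&$242^*$&141&4&4\\
64&$(32,8,6)$&128&$(4,-1,5)$&224&29&1.2&18\\
66&$(4,0,29)$&116&$(0,6,5)$&218&116&8&0.9\\
68, 74&$(9,4,17)$&137&$(3,4,5)$&242&137&0.8&4
\end{tabular}
\medskip
\caption{The cases $32\leq d\leq76$.}\label{tab:small}
\end{table}

The four discriminants $2D$, $2D-d$, $4D-4d$ and $\Delta$ are pairwise different, except that $2D=4D-4d$ for $d=64$. In that case the divisor (b) is still not a mirror, because $\bar w\neq0$. So the divisors are distinct. For fixed $D$ and $\Delta$, the function $h$ can only increase as $d$ decreases, and the last two columns are computed at the largest $d$ of each line. They are positive, which settles these cases.

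\subsection{The discriminants $80$, $90$ and $92$}
We take
\[
P=\begin{pmatrix}40&8\\8&5\end{pmatrix},\qquad\begin{pmatrix}45&11\\11&6\end{pmatrix},\qquad\begin{pmatrix}46&21\\21&13\end{pmatrix}
\]
respectively, so that $D=136,149,157$. The lists are given in Table \ref{tab:large}. Within each list the discriminants are pairwise different, and different from $2D$.

\begin{table}[ht]
\small
\begin{tabular}[t]{c|c|c|c|c}
\multicolumn{5}{c}{$d=80$}\\
row&$\Delta$&type&$\nu_0$&$\varphi(\Delta)$\\\hline
$(0,2,4)$&192&a&$1+\mu$&0.97\\
$(0,4,8)$&224&b&$\mu$&3.91\\
$(8,2,5)$&228&c&$\mu$&4.59\\
$(2,-2,5)$&$218^*$&d&$1-\mu$&3.06\\
$(6,2,4)$&$198^*$&d&$2-\mu$&1.28\\
\multicolumn{5}{c}{}\\
\multicolumn{5}{c}{$d=92$}\\\hline
$(0,2,4)$&222&a&$1+\mu$&0.92\\
$(0,4,8)$&260&b&$\mu$&3.82\\
$(21,10,13)$&264&c&$\mu$&4.38\\
$(-3,1,5)$&248&d&$1-\mu$&2.50\\
$(-5,2,9)$&242&d&$1-\mu$&2.00\\
$(3,4,5)$&218&d&$1-\mu$&0.78\\
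$(17,8,9)$&212&e&3&0.60\\
$(17,7,9)$&200&e&3&0.36
\end{tabular}
\qquad
\begin{tabular}[t]{c|c|c|c|c}
\multicolumn{5}{c}{$d=90$}\\
row&$\Delta$&type&$\nu_0$&$\varphi(\Delta)$\\\hline
$(0,2,4)$&208&a&$1+\mu$&0.843\\
$(0,4,8)$&236&b&$\mu$&2.630\\
$(16,3,9)$&228&c&$\mu$&1.928\\
$(16,5,9)$&220&c&$\mu$&1.398\\
$(4,2,4)$&248&d&$1-\mu$&4.109\\
$(9,3,5)$&224&d&$1-\mu$&1.644\\
$(10,3,5)$&200&d&$2-\mu$&0.592\\
$(8,2,4)$&192&d&$2-\mu$&0.410\\
$(11,3,5)$&170&d&$2-\mu$&0.137\\
$(22,5,13)$&164&d&$3-\mu$&0.099\\
$(17,3,9)$&162&d&$3-\mu$&0.089\\
$(13,4,6)$&152&d&$4-\mu$&0.050
\end{tabular}
\medskip
\caption{The cases $d=80,90,92$.}\label{tab:large}
\end{table}

We justify the types. For the rows of type (d), Lemma \ref{lem:recognize} applies with $\kappa'=D$. For those of type (e), the labelling $u_1,u_3$ has discriminant $125$, and the lemma applies with $\kappa'=92$.

Consider the rows of type (c). For $d=80$ and $d=92$, the labellings $u_1,u_2$ and $u_1,u_3$ have the same matrix. Their classes are exchanged by the isometry of $\Lambda$ that swaps the two copies of $A_1(-1)$. By Lemma \ref{lem:labelling}, an element of ${\rm O}^+(\Lambda)$ fixes $u_1$ and sends $u_2$ to $u_3$.

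For $d=90$, the projections of $u_2$ and $u_3$ to $T_{90}^\vee$ are primitive of norm $-149/90$. Each of them therefore generates the group $A_{T_{90}}$ of order $90$. The automorphism that takes one class to the other is an isometry, and it lifts to ${\rm O}^+(T_{90})$. Eichler's criterion gives the required equivalence.

Substituting the entries of Table \ref{tab:large} in \eqref{eq:h} gives
\[
\begin{array}{c|ccc}
d&80&90&92\\\hline
131/\sqrt D\geq&11.23&10.731&10.45\\
h(0)\geq&4.4&1.3&0.5\\
h(1)\geq&4.2&0.038&3.3
\end{array}
\]
This completes the proof of Proposition \ref{prop:slope}.\qed

\section{Non-negative Kodaira dimension}

Let $N$ be the even sublattice of $\Z^{1,7}$, whose form is $x_0^2-x_1^2-\cdots-x_7^2$. Then $N\cong U\oplus D_6(-1)$, and $N^\vee$ consists of the vectors with all coordinates in $\Z$ or all in $\frac12+\Z$.

\begin{lemma}\label{lem:nonneg}
Let $d>32$, and let $v\in N^\vee$ be primitive with $v^2=d/4$. If $v^\perp\cap N$ has at least $2$ and at most $14$ roots, then $\cD_d$ has non-negative Kodaira dimension.
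\end{lemma}

\begin{proof}
The discriminant forms of $N$ and $\Lambda$ are opposite, and an element of $A_\Lambda$ is determined up to isometry by its norm. By \eqref{eq:disc}, the negative definite lattice $v^\perp\cap N$ and $T_d$ have opposite discriminant forms. They are therefore mutual orthogonal complements in the even unimodular lattice of signature $(2,26)$.

Let $2r$ be the number of roots of $v^\perp\cap N$. Since $r>0$, the quasi-pullback to $\Omega_{T_d}$ of the Borcherds form $\Phi_{12}$ is a non-zero cusp form for $\Gamma_{T_d}$ of weight $12+r\leq19$ and character $\det$, see \cite{BKPSB98} and \cite[Section 8]{GHS13}. Because of its character it vanishes along the mirrors. By Lemma \ref{lem:branch} it vanishes along the whole ramification divisor. Thus $(12+r)\lambda-\frac12B-\delta$ is effective.

By \eqref{eq:disc}, $A_{T_d}$ has an element of order at least $d/4>8$, so \eqref{eq:K} applies. It shows that a multiple of the canonical class of $\overline\cF_{T_d}$ is effective. The singularities are canonical, and the lemma follows.
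\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniruledness was proved in Proposition \ref{prop:slope}. The remaining discriminants are
\[
d=4m\ \hbox{ with }m\in\{21,22,24,25,26\}\hbox{ or }m\geq29,\qquad\hbox{and}\qquad d\equiv2\bmod8\ \hbox{ with }d\geq98.
\]
We exhibit a vector as in Lemma \ref{lem:nonneg} for each of them.

A Weyl chamber for the roots of $N$ is given by the eight inequalities
\[
x_1\geq x_2\geq\cdots\geq x_7,\qquad x_6+x_7\geq0,\qquad x_0\geq x_1+x_2+x_3,
\]
see \cite{Vin72}. The roots orthogonal to a vector in this chamber are generated by the simple roots whose inequalities become equalities.

All vectors in Table \ref{tab:v} lie in the chamber and are primitive in $N^\vee$. For each family we show the root system at the smallest allowed $x$. For larger $x$ it is a non-empty subsystem of the one shown. So there are always between $2$ and $14$ roots.

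The ten families on the right cover $m=31$ and all $m\geq34$. The nine single vectors cover the other values of $m$. The four families on the left cover all $d\equiv2\bmod8$ with $d\geq98$.
\end{proof}

\begin{table}[ht]
\footnotesize
\begin{tabular}[t]{c|c|c}
$v$&$d/4$&roots\\\hline
$(6;2,2,2,1,1,1,0)$&21&$2A_2+A_1$\\
$(6;2,2,2,1,1,0,0)$&22&$A_2+4A_1$\\
$(6;2,2,1,1,1,1,0)$&24&$A_3+A_1$\\
$(6;2,2,1,1,1,0,0)$&25&$A_2+3A_1$\\
$(7;3,2,2,2,1,1,0)$&26&$A_3+A_1$\\
$(7;3,2,2,1,1,1,0)$&29&$A_2+2A_1$\\
$(7;3,2,2,1,1,0,0)$&30&$5A_1$\\
$(7;3,2,1,1,1,1,0)$&32&$A_3$\\
$(7;3,2,1,1,1,0,0)$&33&$A_2+2A_1$\\
\multicolumn{3}{c}{}\\
\multicolumn{3}{c}{$v=\frac12(x+8;x,y)$, with $x\geq5$ odd}\\
$y$&$d$&roots\\\hline
$(5,3,3,1,1,1)$&$16x+18$&$2A_2+A_1$\\
$(3,3,3,3,1,1)$&$16x+26$&$A_3+A_1$\\
$(3,3,3,1,1,1)$&$16x+34$&$2A_2$\\
$(3,3,1,1,1,1)$&$16x+42$&$A_3+A_1$
\end{tabular}
\qquad
\begin{tabular}[t]{c|c|c|c}
\multicolumn{4}{c}{$v=(x+5;x,y)$}\\
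$y$&$x\geq$&$d/4$&roots\\\hline
$(3,2,2,1,1,0)$&3&$10x+6$&$A_2+2A_1$\\
$(3,2,1,1,1,0)$&3&$10x+9$&$A_2+2A_1$\\
$(2,2,2,1,1,1)$&3&$10x+10$&$2A_2$\\
$(2,2,2,1,1,0)$&2&$10x+11$&$A_3+A_1$\\
$(2,2,2,1,0,0)$&3&$10x+12$&$A_2+2A_1$\\
$(2,2,1,1,1,1)$&3&$10x+13$&$A_3+A_1$\\
$(2,2,1,1,1,0)$&2&$10x+14$&$2A_2$\\
$(2,2,1,1,0,0)$&2&$10x+15$&$A_2+3A_1$\\
$(2,1,1,1,1,0)$&2&$10x+17$&$A_3+A_1$\\
$(2,1,1,1,0,0)$&2&$10x+18$&$A_2+3A_1$
\end{tabular}
\medskip
\caption{Vectors of $N^\vee$ orthogonal to at most $14$ roots.}\label{tab:v}
\end{table}

\begin{thebibliography}{BKPSB98}

\bibitem[Bar25]{Bar25} I. Barros, \emph{A simple criterion for the uniruledness of an orthogonal modular variety}, arXiv:2503.16201.

\bibitem[BBFW24]{BBFW24} I. Barros, P. Beri, L. Flapan, B. Williams, \emph{Cones of Noether--Lefschetz divisors and moduli spaces of hyperk\"ahler manifolds}, arXiv:2407.07622.

\bibitem[BFZ25]{BFZ25} I. Barros, L. Flapan, R. Zuffetti, \emph{Extremal divisors on moduli spaces of K3 surfaces}, arXiv:2504.16730.

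\bibitem[BHK26]{BHK26} I. Barros, S. He, P. Kiefer, \emph{Finite generation of Noether--Lefschetz divisors and the slope of the moduli space of cubic fourfolds}, arXiv:2602.08463.

\bibitem[Bea04]{Bea04} A. Beauville, \emph{Fano threefolds and K3 surfaces}, The Fano Conference, Univ. Torino, 2004, 175--184.

\bibitem[BKPSB98]{BKPSB98} R. Borcherds, L. Katzarkov, T. Pantev, N. Shepherd-Barron, \emph{Families of K3 surfaces}, J. Algebraic Geom. \textbf{7} (1998), 183--193.

\bibitem[BDPP13]{BDPP13} S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[BP20]{BP20} E. Brakkee, L. Pertusi, \emph{Marked and labelled Gushel--Mukai fourfolds}, arXiv:2002.04248.

\bibitem[BK01]{BK01} J. H. Bruinier, M. Kuss, \emph{Eisenstein series attached to lattices and modular forms on orthogonal groups}, Manuscripta Math. \textbf{106} (2001), 443--459.

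\bibitem[CHNP13]{CHNP13} A. Corti, M. Haskins, J. Nordstr\"om, T. Pacini, \emph{Asymptotically cylindrical Calabi--Yau 3-folds from weak Fano 3-folds}, Geom. Topol. \textbf{17} (2013), 1955--2059.

\bibitem[DIM15]{DIM15} O. Debarre, A. Iliev, L. Manivel, \emph{Special prime Fano fourfolds of degree 10 and index 2}, Recent Advances in Algebraic Geometry, Cambridge Univ. Press, 2015, 123--155.

\bibitem[GH14]{GH14} V. Gritsenko, K. Hulek, \emph{Uniruledness of orthogonal modular varieties}, J. Algebraic Geom. \textbf{23} (2014), 711--725.

\bibitem[GHS07]{GHS07} V. Gritsenko, K. Hulek, G. K. Sankaran, \emph{The Kodaira dimension of the moduli of K3 surfaces}, Invent. Math. \textbf{169} (2007), 519--567.

\bibitem[GHS09]{GHS09} V. Gritsenko, K. Hulek, G. K. Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra \textbf{322} (2009), 463--478.

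\bibitem[GHS13]{GHS13} V. Gritsenko, K. Hulek, G. K. Sankaran, \emph{Moduli of K3 surfaces and irreducible symplectic manifolds}, Handbook of Moduli I, International Press, 2013, 459--526.

\bibitem[HS20]{HS20} M. Hoff, G. Staglian\`o, \emph{New examples of rational Gushel--Mukai fourfolds}, Math. Z. \textbf{296} (2020), 1585--1591.

\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kud03]{Kud03} S. Kudla, \emph{Integrals of Borcherds forms}, Compositio Math. \textbf{137} (2003), 293--349.

\bibitem[KP18]{KP18} A. Kuznetsov, Yu. Prokhorov, \emph{Prime Fano threefolds of genus 12 with a $\mathbb G_m$-action and their automorphisms}, \'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018), arXiv:1711.08504.

\bibitem[KPS18]{KPS18} A. Kuznetsov, Yu. Prokhorov, C. Shramov, \emph{Hilbert schemes of lines and conics and automorphism groups of Fano threefolds}, Jpn. J. Math. \textbf{13} (2018), 109--185.

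\bibitem[Ma18]{Ma18} S. Ma, \emph{On the Kodaira dimension of orthogonal modular varieties}, Invent. Math. \textbf{212} (2018), 859--911.

\bibitem[Ma21]{Ma21} S. Ma, \emph{Irregular cusps of orthogonal modular varieties}, preprint, 2021.

\bibitem[Muk92]{Muk92} S. Mukai, \emph{Polarized K3 surfaces of genus 18 and 20}, Complex Projective Geometry, Cambridge Univ. Press, 1992, 264--276.

\bibitem[Nik80]{Nik80} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem[Pet15]{Pet15} A. Peterson, \emph{Modular forms on the moduli space of polarised K3 surfaces}, arXiv:1511.06887.

\bibitem[Pet19]{Pet19} J. Petok, \emph{Kodaira dimension of moduli of special $K3^{[2]}$-fourfolds of degree 2}, arXiv:1911.03435.

\bibitem[SD74]{SD74} B. Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

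\bibitem[Vin72]{Vin72} E. B. Vinberg, \emph{On groups of unit elements of certain quadratic forms}, Math. USSR Sb. \textbf{16} (1972), 17--35.

\end{thebibliography}
\end{document}
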